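\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Spec}{Spec}
\def\A{\mathbb{A}}
\def\G{\mathbb{G}}
\def\PP{\mathbb{P}}
\def\OO{\mathcal{O}}
\def\D{\mathcal{D}}
\def\F{\mathcal{F}}
\def\M{\mathcal{M}}
\def\T{\mathcal{T}}
\def\U{\mathcal{U}}
\def\ad{\mathrm{ad}}
\def\ff{\mathfrak{f}}
\def\fg{\mathfrak{g}}
\def\fn{\mathfrak{n}}
\def\fp{\mathfrak{p}}
\def\fv{\mathfrak{v}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
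\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Flag Varieties over Surfaces via Simple Roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Yi Zhu: over the function field of a surface over an algebraically closed field of any characteristic, a form of $G/P$ has a rational point exactly when its elementary obstruction is zero. The proof does not use rational simple connectedness. Each simple root moves a section of a $G/N$-bundle over a curve in a linear family, and a Lie bracket computation shows that these families make the space of sections unirational.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field. Over the function field of a $k$-curve, the basic source of rational points is the following result.

\begin{theorem}[Graber--Harris--Starr \cite{GHS}; see also \cite{dJS}]\label{GHS}
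Let $K$ be the function field of a curve over an algebraically closed field of characteristic zero. Every smooth projective geometrically rationally connected $K$-variety has a $K$-point.
\end{theorem}

Over the function field of a surface this fails already for Severi--Brauer varieties. Their failure is measured by the \emph{elementary obstruction} of Colliot-Th\'el\`ene and Sansuc \cite{CTS}. De Jong, He and Starr \cite{dJHS} showed that it is the only obstruction for projective homogeneous spaces of geometric Picard number one, and Zhu removed the condition on the Picard number. Our purpose is to give a simpler proof of his theorem. As usual, parabolic subgroups are smooth.

\begin{theorem}[Zhu {\cite[Thm.~1.4]{Zhu}}]\label{main}
Let $F$ be the function field of a surface over an algebraically closed field $k$ of any characteristic. Let $X$ be a projective $F$-variety which becomes isomorphic over $\overline F$ to the quotient of a connected linear algebraic group by a parabolic subgroup. Then $X(F)\neq\emptyset$ if and only if the elementary obstruction of $X$ vanishes.
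\end{theorem}

For twisted Grassmannians this is the period-index theorem \cite{dJ,SdJ}. For full flag varieties it gives the quasisplit case of Serre's Conjecture II over $F$.

\begin{cor}\label{serre}
Every torsor over $F$ under a quasisplit simply connected semisimple $F$-group is trivial.
\end{cor}

We know of two earlier routes to Theorem \ref{main}. Zhu extends the theory of rational simple connectedness of \cite{dJHS} to higher Picard number. This involves stable sections, smoothing of combs, chains of scrolls, and the construction of very twisting scrolls. Alternatively, one can apply \cite[Thm.~3.8]{BCTS} to the action of $\Aut^0(X)$. That route needs the period-index theorem and Serre's Conjecture II over $F$, hence the type-by-type results in \cite{CTGP} and, for $E_8$, again the very twisting scrolls of \cite{dJHS}.

The proof below uses none of these results or techniques. It never compactifies the space of sections by stable maps, and its geometric part is the same for all root systems. Its only input of the same nature as Theorem \ref{main}, apart from Tsen's theorem, is Theorem \ref{GHS}. The other cited results are general facts about groups, quotients and stacks, and are stated where they are used.

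\subsection{Sketch of the proof of Theorem \ref{main}}

Let $G$ be quasisplit and simply connected, and let $N$ be the unipotent radical of a Borel subgroup. When the obstruction vanishes, $X$ is the twist of some $G/P$ by a torsor under a reductive group which acts on the universal torsor of $G/P$. For the full flag variety the universal torsor is $G/N$. So we begin with sections of a $G/N$-bundle over a projective curve.

\medskip\noindent\textbf{Step 1.} For each simple root, $G/N$ is a rank two vector bundle minus its zero section. Hence a section moves in an open subset of a vector space. Under a positivity assumption, the tangent directions of these families generate the tangent bundle of the space of sections under Lie brackets. Every component of the space of positive sections is therefore unirational.

\medskip\noindent\textbf{Step 2.} A bundle with \emph{two} sections in general position is determined by data which vary in an irreducible variety. It follows that a general bundle has a connected space of positive sections.

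\medskip\noindent\textbf{Step 3.} Suppose that the curve is defined over a field $K$ as in Theorem \ref{GHS}. Steps 1 and 2 give a geometrically unirational family of sections of a general $G/P$-bundle, defined over the ground field. We apply Theorem \ref{GHS} and specialize to the given bundle.

\medskip\noindent\textbf{Step 4.} One more specialization removes both the bad fibers and the restriction on the characteristic.

\medskip
Section \ref{s:torsor} translates the hypothesis, and Section \ref{s:positive} defines positive sections. The four steps occupy Sections \ref{s:unirational}--\ref{s:DA}, and Section \ref{s:proof} assembles them.

\begin{remark}
Several ideas are borrowed. The plan of applying Theorem \ref{GHS} to a space of sections is that of \cite{dJHS}, and the use of the universal torsor in it is that of \cite{Zhu}. Our spaces of sections are torus bundles over open parts of the fibers of Zhu's Abel map. Step 4 is the discriminant avoidance of Starr and de Jong \cite{SdJ}, which we reprove in the form needed. Changing a Borel reduction inside a minimal parabolic is a classical device, see \cite{DS} and \cite[\S3]{Holla}, and the passage from brackets to chains is an algebraic form of the Chow--Rashevskii theorem \cite{Chow}. The data in Step 2 are the usual coordinates on Zastava spaces, cf.\ \cite{BFGM}. Irreducibility of spaces of reductions of large degree was proved by other methods by Harder \cite{Harder} and Holla \cite{Holla}; we do not use their results. The specialization in Step 3 is standard, cf.\ \cite{HX}. What we believe to be new is the replacement of twisting scrolls and combs by Steps 1 and 2.
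\end{remark}

\section{Elementary Obstructions and Structure Groups}\label{s:torsor}

In this section $F$ is any field and $F^s$ is a separable closure. Let $X$ be a smooth projective geometrically integral $F$-variety with $\Pic(X_{F^s})$ free of finite rank. A torsor over $X$ under an $F$-torus $S$ is \emph{universal} if the induced map $X^*(S)\to\Pic(X_{F^s})$ is an isomorphism. We need two facts about the elementary obstruction: it vanishes if and only if $X$ has a universal torsor, and it vanishes if $X(F)\ne\emptyset$. See \cite[\S2.2]{CTS} or \cite[\S2.3]{Sko}.

If $E$ is a torsor under a group acting on a scheme $V$, we write $E(V)$ for the twist of $V$ by $E$.

\begin{notation}\label{groups}
Let $G$ be a quasisplit simply connected semisimple group with center $Z$. Let $T\subset B\subset P$ be a maximal torus, a Borel subgroup and a parabolic subgroup, and let $N$ be the unipotent radical of $B$. The subscript $\ad$ denotes the quotient by $Z$.

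Over a splitting field, let $\alpha_1,\dots,\alpha_r$ be the simple roots, $\omega_i$ the fundamental weights, $G_i\cong SL_2$ the subgroup attached to $\alpha_i$, and $P_i=G_iB$. Put $J=\{j: G_j\subset P\}$. Let $P'$ be the subgroup generated by $N$ and the $G_j$ with $j\in J$. It is normal in $P$. Set
\[
T_J=T\cap P'=\prod_{j\in J}\alpha_j^\vee(\G_m),\qquad S=P/P'=T/T_J.
\]
These groups are defined over the base. Finally set
\[
Y_P=G/P',\qquad H_P=(G\times S)/Z,
\]
where $Z$ maps diagonally. The reductive group $H_P$ acts on $Y_P$ by $(g,s)\cdot yP'=gys^{-1}P'$, and on $G/P$ through $G_\ad$. When $P=B$ we drop the subscript, so that $Y=G/N$ and $H=(G\times T)/Z$.
\end{notation}

There are exact sequences, the first two with central kernel,
\begin{gather}
1\to S\to H_P\to G_\ad\to1,\label{seq1}\\
1\to T_J\to H\to H_P\to 1,\label{seq2}\\
1\to G\to H\to T_\ad\to 1.\label{seq3}
\end{gather}
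Since $G$ is simply connected, $Y_P\to G/P$ is a universal torsor.

\begin{prop}\label{translate}
Let $X$ be a projective $F$-variety which is geometrically the quotient of a connected linear group by a parabolic subgroup. If its elementary obstruction vanishes, then $X\cong E(G/P)$ for some $G,P$ as in Notation \ref{groups} and some $H_P$-torsor $E$ over $F$.
\end{prop}

\begin{proof}
By Demazure \cite[Th\'eor\`eme 1]{Dem}, in every characteristic the group scheme $\Aut^0(X)$ is semisimple and adjoint, and $X$ is geometrically its quotient by a parabolic subgroup. Write $\Aut^0(X)$ as the inner twist of a quasisplit group $G_\ad$ by a $G_\ad$-torsor $E_0$. Untwisting $X$ gives the variety of parabolic subgroups of $G_\ad$ of some Galois-stable type. This is $G/P$ for an $F$-subgroup $P\supset B$. Thus $X=E_0(G/P)$.

Each $F^s$-point $x$ of $E_0$ gives an isomorphism $\phi_x:G/P\to X$ over $F^s$. As $G_\ad$ is connected, all $\phi_x$ induce the same identification of Picard groups. So $X$ carries an $S$-torsor $\T$ with $\phi_x^*\T\cong Y_P$ over $F^s$. Consider the pairs $(x,\psi)$, where $\psi:Y_P\to\T$ is an isomorphism of $S$-torsors over $F^s$ covering $\phi_x$. For fixed $x$, the choices of $\psi$ are permuted simply transitively by $S(F^s)$, because $G/P$ is projective and geometrically integral. By \eqref{seq1}, the Galois set of all pairs is principal homogeneous under $H_P(F^s)$. It defines an $H_P$-torsor $E$ lifting $E_0$.
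\end{proof}

\section{Positive Sections}\label{s:positive}

\begin{notation}
In Sections \ref{s:positive}--\ref{s:connected}, the ground field is algebraically closed of characteristic zero and $G\neq1$. We fix a smooth connected projective curve $C$ with a very ample line bundle $\OO(1)$. A vector bundle $V$ on $C$ is \emph{regular} if $H^1(V(-1))=0$.
\end{notation}

\begin{lemma}\label{regular}
\begin{enumerate}
\item A regular bundle $V$ is globally generated and has $H^1(V)=0$.
\item Quotients, extensions and tensor products of regular bundles are regular.
\item If $V$ and $V'$ are regular, then $H^0(V)\otimes H^0(V')\to H^0(V\otimes V')$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Embed $C$ in $\PP^n$ by $\OO(1)$. Recall that a sheaf which is $m$-regular in the sense of Castelnuovo--Mumford is $(m+1)$-regular, and that its $m$-th twist is globally generated \cite[Lecture 14]{Mum}. As $V$ is $0$-regular, this gives (1). Part (2) follows because $H^1$ is right exact on a curve.

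The kernel of $H^0(V)\otimes\OO_{\PP^n}\to V$ is $1$-regular, by the long exact sequence. It surjects onto the kernel $\mathcal K$ of $H^0(V)\otimes\OO_C\to V$. Hence $\mathcal K\otimes V'$ is a quotient of a sum of copies of $V'(-1)$. So $H^1(\mathcal K\otimes V')=0$, which gives (3).
\end{proof}

We use gothic letters for Lie algebras. The group $H$ is transitive on $Y$. The stabilizer of the base point is $B_\ad$, which acts on $Y$ by conjugation and on the tangent space $\fg/\fn$ by the adjoint action. This module has submodules
\[
\fv_i=\fp_i'/\fn,\qquad
\ff_m=\Big(\mathfrak b+\sum_{\beta>0,\ \operatorname{ht}\beta\le m}\fg_{-\beta}\Big)\Big/\fn\quad(m\ge0),
\]
and
\begin{equation}\label{graded}
\ff_1=\bigoplus_i\fv_i,\qquad \ff_m/\ff_{m-1}=\bigoplus_{\operatorname{ht}\beta=m}\fg_{-\beta}\quad (m\geq 1).
\end{equation}

Let $E$ be an $H$-torsor on $C$. By \eqref{seq3} it induces a $T_\ad$-torsor. For $\chi$ in the root lattice, let $L_\chi$ be the line bundle associated with this torsor and the character $-\chi$. The \emph{degree} of $E$ is the element $d\in X_*(T_\ad)$ with $\langle\chi,d\rangle=\deg L_\chi$.

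A section $\sigma$ of $E(Y)\to C$ is the same as a reduction $E_\sigma$ of $E$ to $B_\ad$. Its normal bundle is $E_\sigma(\fg/\fn)$. The rank two bundles $V_{i,\sigma}=E_\sigma(\fv_i)$ are extensions
\begin{equation}\label{Vi}
0\to\OO_C\to V_{i,\sigma}\to L_{\alpha_i}\to0.
\end{equation}

\begin{definition}
The section $\sigma$ is \emph{positive} if every $V_{i,\sigma}$ is regular. Positive sections form an open subscheme $M(E)$ of the scheme of sections $\Sec(E(Y)/C)$.
\end{definition}

\begin{lemma}\label{smooth}
If $\sigma$ is positive, then the bundles $L_\beta$ for positive roots $\beta$, $E_\sigma(\ff_m)$ for $m\ge1$, and $E_\sigma(\fp'/\fn)$ are regular. Consequently:
\begin{enumerate}
\item $M(E)$ is smooth, and for a family of $H$-torsors the space of positive sections is smooth over the base;
\item the evaluation map $C\times M(E)\to E(Y)$ is smooth;
\item the projection $M(E)\to\Sec(E(Y_P)/C)$ is smooth.
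\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{Vi} the $L_{\alpha_i}$ are regular, and each $L_\beta$ is a tensor product of these. The other bundles are successive extensions of bundles $V_{i,\sigma}$ and $L_\beta$. In particular the normal bundle of $\sigma$ has no $H^1$ and is globally generated, which gives (1) and (2). The obstructions to infinitesimal lifting in (3) lie in $H^1(E_\sigma(\fp'/\fn))=0$.
\end{proof}

\section{Simple Roots and Unirationality}\label{s:unirational}

Fix $E$ and put $M=M(E)$. By Lemma \ref{smooth} and cohomology and base change, for $m\ge1$ the spaces $H^0(E_\sigma(\ff_m))$ are the fibers of a subbundle $\D_m$ of the tangent bundle $T_M$. For large $m$ we have $\D_m=T_M$.

\begin{construction}\label{moves}
The map $Y\to Y_{P_i}$ has fiber $P_i'/N=SL_2/\G_a=\A^2\setminus0$. The stabilizer of this fiber in $H$ is generated by $P_i'$ and $T_\ad$, and both act linearly on it. So $Y$ is the complement of the zero section in an $H$-equivariant rank two vector bundle over $Y_{P_i}$. The pullback of this bundle to $Y$ is the relative tangent bundle of $Y\to Y_{P_i}$.

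It follows that the sections of $E(Y)$ with the same image in $E(Y_{P_i})$ as $\sigma$ are the nowhere vanishing sections of $V_{i,\sigma}$. Consider the vector bundle on $M$ with fibers $H^0(V_{i,\sigma})$. Let $\Gamma_i$ be the open subset of its total space consisting of the pairs $(\sigma,\tau)$ such that $\tau$ vanishes nowhere and is positive as a section of $E(Y)$. It contains all pairs $(\sigma,\sigma)$. We obtain a morphism
\[
q_i:\Gamma_i\to M,\qquad(\sigma,\tau)\mapsto\tau.
\]
On the fiber over $\sigma$, its differential at $(\sigma,\sigma)$ is the inclusion $H^0(V_{i,\sigma})\subset T_\sigma M$.
\end{construction}

\begin{lemma}\label{bracket}
For $m\ge1$, the sheaf $\D_{m+1}$ is generated by $\D_m$ and $[\D_1,\D_m]$.
\end{lemma}

\begin{proof}
Let $\F\subset\F'$ be subbundles of the tangent bundle of a smooth variety. The bracket of a section $\xi$ of $\F$ and a section $\eta$ of $\F'$, taken modulo $\F'$, is $\OO$-bilinear. It is determined by the formula
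\[
\theta([\xi,\eta])=-d\theta(\xi,\eta)
\]
for local $1$-forms $\theta$ vanishing on $\F'$. Since $d$ commutes with pullback, this pairing is compatible with every morphism whose differential respects the given subbundles.

We use this twice. On $Y$, take the $H$-invariant subbundles defined by $\ff_1\subset\ff_m$. Their preimages under $G\to Y$ are left invariant. Hence the pairing at the base point of $Y$ is the map
\[
\ff_1\otimes\ff_m\to(\ff_1/\ff_0)\otimes(\ff_m/\ff_{m-1})\to\ff_{m+1}/\ff_m
\]
induced by the bracket of $\fg$. Next apply the compatibility to the evaluation maps $M\to E(Y)_x$, for all $x\in C$. We find that the pairing of $\D_1$ and $\D_m$ at $\sigma$ is the pointwise bracket
\begin{equation}\label{levi}
H^0(E_\sigma(\ff_1))\otimes H^0(E_\sigma(\ff_m))\to\bigoplus_{\operatorname{ht}\gamma=m+1}H^0(L_\gamma)=(\D_{m+1}/\D_m)_\sigma.
\end{equation}

It remains to show that \eqref{levi} is surjective. Write a root $\gamma$ of height $m+1$ as $\alpha_i+\beta$ with $\beta$ a positive root. In characteristic zero, $[\fg_{-\alpha_i},\fg_{-\beta}]=\fg_{-\gamma}$. If $m=1$, then $\beta=\alpha_j$ and we put $V'=V_{j,\sigma}$. If $m\ge2$, we put $V'=L_\beta$; its sections lift to $E_\sigma(\ff_m)$ because $H^1(E_\sigma(\ff_{m-1}))=0$. In both cases the image of \eqref{levi} contains the image of
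\[
H^0(V_{i,\sigma})\otimes H^0(V')\to H^0(V_{i,\sigma}\otimes V')\to H^0(L_{\alpha_i}\otimes V')\to H^0(L_\gamma).
\]
The first map is surjective by Lemma \ref{regular}. The other two come from surjections of bundles, with kernel $V'$ for the second and $L_{\alpha_i}$ or $0$ for the third. These kernels have no $H^1$, so the composite is surjective.
\end{proof}

\begin{prop}\label{unirational}
Every connected component $M_0$ of $M(E)$ is unirational.
\end{prop}

\begin{proof}
Choose a closed irreducible unirational subvariety $\Sigma\subset M_0$ of maximal dimension; we allow points. The part of $\Gamma_i$ over $\Sigma$ is a nonempty open subset of a vector bundle on $\Sigma$, so it is irreducible and unirational. The closure of its image under $q_i$ contains $\Sigma$, and so equals $\Sigma$ by maximality. Therefore $H^0(V_{i,\sigma})\subset T_\sigma\Sigma$ for all $i$ and all $\sigma\in\Sigma$.

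By \eqref{graded}, every local section of $\D_1$ is thus tangent to $\Sigma$. A bracket of vector fields tangent to $\Sigma$ is tangent to $\Sigma$. By Lemma \ref{bracket}, all local vector fields on $M_0$ are tangent to $\Sigma$. Hence $\Sigma=M_0$.
\end{proof}

\section{Pairs of Sections and Connectedness}\label{s:connected}

The stack of torsors on $C$ under a connected reductive group is a smooth algebraic stack, whose connected components are indexed by the fundamental group of that group \cite[Prop.~5]{DS}, \cite[Thm.~5.8]{Hof}. By \eqref{seq3}, $\pi_1(H)=X_*(T_\ad)$. So the stack $\Bun_H^d$ of $H$-torsors of degree $d$ is smooth and irreducible.

Call $d$ \emph{large} if $\langle\alpha_i,d\rangle\ge4g(C)+2\deg\OO(1)$ for all $i$. In this section we fix a large $d$. Let $\M$ be the stack of pairs $(E,\sigma)$ with $E$ of degree $d$ and $\sigma$ positive. It is open in the stack of $B_\ad$-torsors of degree $d$, which is of finite type. The map $\M\to\Bun^d_H$ is smooth by Lemma \ref{smooth}, and its fibers are the $M(E)$.

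\begin{lemma}\label{nonempty}
The stack $\M$ is nonempty.
\end{lemma}

\begin{proof}
Let $V_i$ be a sum of two line bundles, each of degree at least $2g(C)+\deg\OO(1)$, with total degree $\langle\alpha_i,d\rangle$. It is regular and has a nowhere vanishing section. Such a pair is a torsor under the group $\G_a\rtimes\G_m$ of automorphisms of $\fv_i$ that fix the coroot vector. The map $B_\ad\to\prod_i(\G_a\rtimes\G_m)$ is surjective with unipotent kernel. Vector bundles on $C$ have no $H^2$, so our torsors lift to a $B_\ad$-torsor. This is a point of $\M$.
\end{proof}

We now put coordinates on the Bruhat cells of $Y$ of codimension at most one. Let $w_0$ be the longest element of the Weyl group, represented by $\dot w_0\in G$. For $a\in\G_m^r$ put
\[
y(a)=\prod_j\alpha_j^\vee(a_j)^{-1}\,\dot w_0N\in Y.
\]
The map $(n,a)\mapsto n\,y(a)$ identifies $N\times\G_m^r$ with the open cell $Y^0$. An element $t\in T_\ad$ conjugates $n$ and multiplies $a_j$ by $\chi_j(t)^{-1}$, where $\chi_j=\omega_j-w_0\omega_j$. Each $\chi_j$ is a nonempty sum of simple roots.

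Let $u_i:\G_a\to G_i$ be the root subgroup of $\alpha_i$, and let $N_i$ be the unipotent radical of $P_i$. The orbit $Y^i=P_i\dot w_0N/N$ is open. It is the union of $Y^0$ and one cell of codimension one. The stabilizer of $\dot w_0N$ in $P_i$ is the root subgroup of $-\alpha_i$. The decomposition $P_i=N_i\cdot G_i\cdot\prod_{j\ne i}\alpha_j^\vee(\G_m)$ therefore gives
\begin{equation}\label{chart}
\begin{aligned}
Y^i&\cong N_i\times(\A^2\setminus0)\times\G_m^{r-1},\\
n'\,u_i(f)\,y(a)&\mapsto\big(n',\ (fa_i,a_i),\ (a_j)_{j\ne i}\big).
\end{aligned}
\end{equation}
Here $(fa_i,a_i)$ is the second column of $u_i(f)\alpha_i^\vee(a_i)^{-1}\in SL_2$. The open set $Y^*=\bigcup_iY^i$ is $B_\ad$-stable, and its complement has codimension at least two. The functions $a_i$ are regular on $Y^*$ and cut out the disjoint smooth divisors $Y^i\setminus Y^0$.

\begin{definition}
Let $\sigma,\tau$ be sections of $E(Y)$, and use $\sigma$ to write $E(Y)=E_\sigma(Y)$. The triple $(E,\sigma,\tau)$ is \emph{transversal} if $\tau$ lies in $E_\sigma(Y^*)$ and the sections $a_i(\tau)\in H^0(L_{\chi_i})$ have only simple zeros.
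\end{definition}

\begin{lemma}\label{zastava}
There is a family of triples of degree $d$, parametrized by an irreducible variety $\Pi$, in which every transversal triple of degree $d$ occurs.
\end{lemma}

\begin{proof}
Let $\Pi$ parametrize the following data:
\begin{enumerate}
\item a $T_\ad$-torsor $\lambda$ of degree $d$, that is, line bundles $L_{\alpha_i}$ of degrees $\langle\alpha_i,d\rangle$;
\item nonzero sections $a_i\in H^0(L_{\chi_i})$, with divisors $D_i$, such that $D=\sum D_i$ is reduced;
\item nowhere vanishing sections $c_i$ of $L_{\alpha_i}^{-1}(D_i)|_{D_i}$.
\end{enumerate}
For (1) we use a product of Picard varieties with Poincar\'e bundles. Since $\deg L_{\chi_i}>2g(C)$, each of (2) and (3) is a nonempty open subset of a vector bundle over the previous stage. So $\Pi$ is irreducible.

Cover $C\times\Pi$ by affine open sets $U_\nu$, each meeting at most one $D_i$. If $U_\nu$ meets $D_i$, lift $c_i$ to a section $f_\nu$ of $L_{\alpha_i}^{-1}(D_i)$ on $U_\nu$ and put $n_\nu=u_i(f_\nu)$. Otherwise put $n_\nu=1$. These are sections of the group scheme $\lambda(N)$ away from $D$, and $n_\nu n_\mu^{-1}$ has no poles on $U_\nu\cap U_\mu$. Regluing the $B_\ad$-torsor induced by $\lambda$ with this cocycle gives a $B_\ad$-torsor, that is, a pair $(E,\sigma)$. By \eqref{chart}, the sections $n_\nu\,y(a)$ extend across $D$. They glue to a section $\tau$. Other choices of the $U_\nu$ and $f_\nu$ give an isomorphic triple.

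Conversely, let $(E,\sigma,\tau)$ be transversal. Put $\lambda=E_\sigma/N$ and $a_i=a_i(\tau)$. The local isomorphisms over $\lambda$ between $E_\sigma$ and the torsor induced by $\lambda$ form a $\lambda(N)$-torsor. Away from $D$, exactly one of them carries $\tau$ to $y(a)$. Near a point of $D_i$, by \eqref{chart}, one of them carries $\tau$ to $u_i(f)\,y(a)$, where $f$ has a simple pole. The two differ by $u_i(f)$. So the triple is the one attached to $(\lambda,a,c)$, where $c$ records the polar parts of these $f$.
\end{proof}

\begin{prop}\label{connected}
There is a dense open substack $\U^d\subset\Bun_H^d$ such that $M(E)$ is nonempty and connected for every geometric point $E$ of $\U^d$.
\end{prop}

\begin{proof}
We first show that $\mathcal Z=\M\times_{\Bun_H^d}\M$ is irreducible. Fix $(E,\sigma)$ in $\M$ and a component $M_0$ of $M(E)$. The map $C\times M_0\to E_\sigma(Y)$ is smooth by Lemma \ref{smooth}. So the preimage of the complement of $E_\sigma(Y^*)$ has dimension less than $\dim M_0$. The preimage of each divisor $a_i=0$ in $E_\sigma(Y^*)$ is smooth of dimension $\dim M_0$, hence \'etale over a dense open subset of $M_0$. Thus $(E,\sigma,\tau)$ is transversal for general $\tau\in M_0$, and transversal triples are dense in $\mathcal Z$. By Lemma \ref{zastava}, the open subset of $\Pi$ where both sections are positive has dense image in $\mathcal Z$. So $\mathcal Z$ is irreducible.

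Let $\mathcal Z^0\subset\mathcal Z$ be the locus where $\sigma$ and $\tau$ lie in the same connected component of $M(E)$. For a smooth morphism of finite type with a section, the connected components of the fibers that meet the section form an open set \cite[15.6.5]{EGA}. Applied on smooth charts to the first projection $\mathcal Z\to\M$ and the diagonal, this shows that $\mathcal Z^0$ is open. It is nonempty by Lemma \ref{nonempty}, hence dense.

Take a smooth map $W\to\Bun_H^d$ from an irreducible variety, and let $E$ be the torsor at the geometric generic point of $W$. The image of $\M$ in $\Bun_H^d$ is dense and open, so $M(E)\ne\emptyset$. The preimage of $\mathcal Z^0$ is dense in the pullback of $\mathcal Z$ to $W$, and hence in its geometric generic fiber $M(E)\times M(E)$. There it is also closed. So $M(E)$ is connected. By constructibility, the geometric fibers are nonempty and connected over a dense open subset of $W$. Let $\U^d$ be its image.
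\end{proof}

\section{Sections over a Projective Curve}\label{s:curve}

In this section $k$ has characteristic zero and $K$ is the function field of a $k$-curve. Let $G$ and $P$ be as in Notation \ref{groups} over $K$, with $G\neq 1$. Let $C$ be a smooth projective geometrically connected $K$-curve, with a very ample $\OO(1)$ defined over $K$. We form the stacks $\U^d$ over $\overline K$.

Let $E$ be an $H_P$-torsor on $C_\Omega$, where $\Omega\supset\overline K$ is algebraically closed. A \emph{lift} of $E$ is an $H$-torsor $\widetilde E$ together with an isomorphism $\widetilde E/T_J\cong E$. By Tsen's theorem $H^2(C_\Omega,T_J)=0$. So by \eqref{seq2} lifts exist, and their isomorphism classes form a torsor under $H^1(C_\Omega,T_J)=\Pic(C_\Omega)^J$. Their degrees form a coset of $\bigoplus_{j\in J}\mathbb Z\alpha_j^\vee$.

\begin{definition}
Let $M_d(E)\subset\Sec(E(Y_P)/C_\Omega)$ be the union of the images of the $M(\widetilde E)$, over all lifts $\widetilde E$ of degree $d$. By Lemma \ref{smooth} it is a smooth open subscheme.
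\end{definition}

\begin{lemma}\label{family}
If $d$ is large and $E$ has a lift $\widetilde E_0$ in $\U^d$, then $M_d(E)$ is irreducible and unirational.
\end{lemma}

\begin{proof}
Twisting $\widetilde E_0$ by Poincar\'e bundles gives a family of all lifts of degree $d$, over the irreducible variety $\Pic^0(C_\Omega)^J$. Its space of positive sections is smooth over this base, so each of its connected components has dense open image. Its general fiber is nonempty and connected by Proposition \ref{connected}. So this space is irreducible, and so is its image $M_d(E)$. The image of $M(\widetilde E_0)$ is a nonempty open subset of $M_d(E)$, and it is unirational by Proposition \ref{unirational}.
\end{proof}

\begin{theorem}\label{unramified}
For every $H_P$-torsor $E$ on $C$, the generic fiber of $E(G/P)\to C$ has a $K(C)$-point.
\end{theorem}

\begin{proof}
\emph{Choice of degree.} The degrees of the lifts of $E_{\overline K}$ form a Galois-stable coset of $\bigoplus_{j\in J}\mathbb Z\alpha_j^\vee$ in $\bigoplus_i\mathbb Q\alpha_i^\vee$. Exactly one of its elements has $j$-th coordinate in $[0,1)$ for all $j\in J$. This element is Galois invariant, since the Galois group permutes the simple coroots and preserves $J$.

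The sum $2\rho^\vee$ of the positive coroots is a cocharacter of $T$ defined over $K$, and $\langle\alpha_i,2\rho^\vee\rangle=2$. Push $\OO(-n)$ forward along $\G_m\to T\to S$ using $2\rho^\vee$, and twist $E$ by this torsor under the central subgroup $S$. This leaves $E(G/P)$ unchanged and adds $n\deg\OO(1)\cdot2\rho^\vee$ to the degrees of the lifts. So we may assume that $E_{\overline K}$ has a lift whose degree $d$ is large and Galois invariant.

\emph{Deformation.} Every field-valued point of a quasi-separated algebraic stack lifts to a smooth chart \cite[Th\'eor\`eme 6.3]{LMB}. So there are a smooth connected $K$-variety $W$, a smooth map $W\to\Bun_{H_P}$, and a point $w\in W(K)$ mapping to $E$. We may assume that $\dim W>0$. Note that $W$ is geometrically irreducible.

Over $\overline K$ the map $\Bun_H^d\to\Bun_{H_P}$ is smooth. Its image is open and irreducible and contains $E$. The image of $\U^d$ is dense and open in it, and so has nonempty open preimage in $W_{\overline K}$. Choose a smooth connected locally closed $K$-curve $W_1\subset W$ through $w$ which meets this preimage. For instance, pull back a general line through the origin under \'etale coordinates at $w$.

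A uniformizer $\epsilon$ of $W_1$ at $w$ embeds $K(W_1)$ in $K((\epsilon))$. Let $k_1$ be the algebraic closure of $k(\epsilon)$ in the algebraically closed field $\bigcup_nk((\epsilon^{1/n}))$, and put
\[
K_1=k_1\cdot K(W_1)\subset\bigcup_nK((\epsilon^{1/n})).
\]
Then $K_1$ is the function field of a $k_1$-curve. Let $E_1$ be the torsor on $C_{K_1}$ given by $\Spec K_1\to W_1$. Over $\overline K_1$ it has a lift in $\U^d$.

\emph{A section over $K_1$.} Since $d$ is Galois invariant and $\OO(1)$ is defined over $K$, the open set $M_d((E_1)_{\overline K_1})$ is Galois stable. It descends to an open subscheme $M_1$ of $\Sec(E_1(Y_P)/C_{K_1})$, which is geometrically integral and geometrically unirational by Lemma \ref{family}. By resolution of singularities, $M_1$ has a smooth projective model $\overline M_1$. By Theorem \ref{GHS}, $\overline M_1$ has a $K_1$-point.

Let $X_1$ be the generic fiber of $E_1(G/P)$. Evaluation at the generic point of the curve gives a rational map $(\overline M_1)_{K_1(C)}\dashrightarrow X_1$. The source has a smooth rational point and the target is proper. By the Lang--Nishimura lemma, $X_1$ has a rational point. It extends to a section of $E_1(G/P)$ over $C_{K_1}$.

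\emph{Specialization.} This section is defined over a subfield of some $K((\epsilon^{1/n}))$. The generic point of $C$ and the formal arc at $w$ give a map
\[
\Spec K(C)[[\epsilon^{1/n}]]\to C\times W_1.
\]
Pull back our family of $G/P$-bundles along it. The result is proper, its generic fiber has a rational point, and its closed fiber is the generic fiber of $E(G/P)$. The valuative criterion finishes the proof.
\end{proof}

\section{On Discriminant Avoidance and Lifting}\label{s:DA}

Now $k$ has any characteristic, and $F$ is the function field of a $k$-surface. Let $\Lambda$ be $k[[\pi]]$ if $k$ has characteristic zero, and the ring of Witt vectors with $\pi=p$ if $k$ has characteristic $p$. Its fraction field $k_0$ has characteristic zero. For $z\in F\setminus k$, let $R=\Lambda[z]_{(\pi)}$ be the localization of the polynomial ring. It is an excellent discrete valuation ring with fraction field $k_0(z)$ and residue field $k(z)\subset F$.

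In Section \ref{s:curve} the group $G$ had to be constant along the curve. We arrange this by the classical fact that extensions of degree at most three depend on one parameter, cf.\ \cite{BR}.

\begin{lemma}\label{constant}
Let $G,P$ be as in Notation \ref{groups} over $F$, with $G$ absolutely almost simple. For a suitable $z\in F\setminus k$, the groups of Notation \ref{groups} come by base change from groups of the same kind over $R$.
\end{lemma}

\begin{proof}
The automorphism group of the Dynkin diagram is a symmetric group on $n\le3$ letters. So $G$ is the twist of a pinned Chevalley group by an \'etale $F$-algebra of degree $n$. If this algebra is split, any $z$ will do. Otherwise it has exactly one factor $F'\ne F$, a field of degree two or three.

We claim that $F'=F[x]/(f)$, where $f$ is one of
\[
x^2-x-z,\qquad x^3-z,\qquad x^3+zx+z
\]
for some $z\in F$. In degree two, take a generator of trace one. In degree three, take a generator of trace zero, with minimal polynomial $x^3+bx+c$; if $b\ne0$, multiply it by $b/c$. Since $f$ is irreducible, $z\notin k$.

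The same polynomial defines a connected finite \'etale $R$-algebra. Twist the pinned Chevalley group over $R$ accordingly. The fundamental group of $\Spec R$ and the Galois group of $F$ have the same orbits on the Dynkin diagram. So $J$ defines a parabolic subgroup over $R$, and the other groups are constructed from it as before.
\end{proof}

Fix such a $z$. The next two statements follow the method of \cite{SdJ}. We use two facts about a reductive group scheme over $R$. First, the ring of invariants of a linear representation is finitely generated, and the map to its spectrum is surjective \cite{Ses}. Second, if it is a closed subgroup of $GL_n$, then the quotient of $GL_n$ by it is a smooth affine $R$-scheme \cite[Thms.~9.4.1 and 9.7.5]{Alp}.

\begin{lemma}\label{classifying}
There are a projective $R$-scheme $\overline Q$, an open subscheme $Q$ smooth over $R$, and an $H_P$-torsor $\mathcal E$ on $Q$ with the following properties.
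\begin{enumerate}
\item The generic fiber of $\overline Q$ is geometrically integral, and the complement of $Q$ has codimension at least two in it.
\item Every $H_P$-torsor over $F$ is the pullback of $\mathcal E$ along an $R$-morphism $\Spec F\to Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a faithful representation of $H_P$ over $R$, and add to it the inverse of its determinant and a trivial character. Then $H_P\subset SL_n$, and together with the scalars we get a closed subgroup $H_P\times\G_m\subset GL_n$. Let $\Mat$ be the space of $n\times l$ matrices and $\Mat^\circ$ the locus of rank $n$. Put $\overline Q=\Proj R[\Mat]^{H_P}$. The maximal minors are invariant. Let $Q$ be the open set where one of them is nonzero.

The locus in $\Mat$ where a given maximal minor is nonzero is $GL_n\times\A^{n(l-n)}$, with $GL_n$ acting on the first factor only. The corresponding chart of $Q$ is therefore
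\[
\big((H_P\times\G_m)\backslash GL_n\big)\times\A^{n(l-n)}.
\]
So $Q$ is smooth and $\mathcal E=\Mat^\circ/\G_m\to Q$ is an $H_P$-torsor. The generic fiber of $\overline Q$ is geometrically integral because invariants commute with flat base change. Its points outside $Q$ come from $\Mat\setminus\Mat^\circ$, which has codimension $l-n+1$. So they have codimension at least $l-n+1-\dim H_P$, and (1) holds for large $l$.

The twist of $\Mat^\circ$ by a torsor $E$ over $F$ is a dense open subset of a vector space. It has an $F$-point because $F$ is infinite. This point is an equivariant map $E\to\Mat^\circ$, which gives (2).
\end{proof}

\begin{prop}\label{lift}
Let $E$ be an $H_P$-torsor over $F$. There exist
\begin{enumerate}
\item a smooth projective geometrically connected curve $C$ over $k_0(z)$,
\item a discrete valuation ring $A\supset R$ with uniformizer $\pi$ and residue field $F$, whose fraction field is the function field of $C$,
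\item $H_P$-torsors on $C$ and on $\Spec A$ which agree at the generic point, the second having closed fiber $E$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\Spec F\to Q$ inducing $E$. Multiply $Q$ and $\overline Q$ by a projective space, and map $\Spec F$ to that factor by generators of $F$. We may then assume that $F$ is the residue field of a point $\xi$ of the closed fiber of $Q$, and that $Q$ has relative dimension $q\ge2$. Since $F$ has transcendence degree one over $k(z)$, the local ring of the closed fiber at $\xi$ is regular of dimension $q-1$.

Embed $\overline Q$ in a projective space over $R$. For large $m$, there are $q-1$ forms of degree $m$ over $k(z)$ which generate the maximal ideal of that local ring. Their lifts to $R$ are Zariski dense among all $(q-1)$-tuples of forms of degree $m$ over $k_0(z)$. By Bertini's theorem and Lemma \ref{classifying}(1), some lift $f_1,\dots,f_{q-1}$ cuts out, in the generic fiber of $\overline Q$, a smooth geometrically connected curve $C$ contained in $Q$.

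Put $A=\OO_{Q,\xi}/(f_1,\dots,f_{q-1})$. The elements $\pi,f_1,\dots,f_{q-1}$ give a regular system of parameters of $\OO_{Q,\xi}$. So $A$ is a discrete valuation ring with uniformizer $\pi$ and residue field $F$. Its fraction field is a local ring of $C$, hence the function field of $C$. For (3), restrict $\mathcal E$.
\end{proof}

\section{Proof of the Main Theorem}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{main}]
A rational point forces the elementary obstruction to vanish. Conversely, suppose that it vanishes. By Proposition \ref{translate}, $X=E(G/P)$ for an $H_P$-torsor $E$ over $F$. We show that every such twist has an $F$-point.

The group $G$ is a product of Weil restrictions of absolutely almost simple quasisplit groups over finite separable extensions $F_\nu$ of $F$ \cite[XXIV, 5.9]{SGA3}. The groups $P$, $S$ and $H_P$ decompose in the same way, and so does $E$ by Shapiro's lemma. Thus $X$ is a product of Weil restrictions of twists of the same kind over the $F_\nu$. Each $F_\nu$ is the function field of a $k$-surface. So we may assume that $G$ is absolutely almost simple.

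Apply Lemma \ref{constant} and Proposition \ref{lift}. Twisting $G/P$ by the torsor on $\Spec A$ gives a proper $A$-scheme $\mathcal X$ with closed fiber $X$. Theorem \ref{unramified} applies to the base change of $C$ to $K=\overline{k_0}(z)$. It gives a point of $\mathcal X$ over $A\otimes_\Lambda k_0'$ for some finite extension $k_0'$ of $k_0$.

The ring $\Lambda$ is complete and its residue field is algebraically closed. So the ring of integers $\Lambda'$ of $k_0'$ is generated by a root of an Eisenstein polynomial. This polynomial is still Eisenstein over $A$. Hence $A\otimes_\Lambda\Lambda'$ is a discrete valuation ring with fraction field $A\otimes_\Lambda k_0'$ and residue field $F$. By the valuative criterion, our point specializes to an $F$-point of $X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{serre}]
Let $E$ be a $G$-torsor. Then $E(G/N)\to E(G/B)$ is a universal torsor. By Theorem \ref{main}, $E(G/B)$ has an $F$-point, so $E$ reduces to $B$. The Galois group permutes the basis $\omega_1,\dots,\omega_r$ of $X^*(T)$, so $H^1(F,T)$ is trivial. The group $N$ is split unipotent, so $H^1(F,N)$ is trivial. Hence $H^1(F,B)$ is trivial, and so is $E$.
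\end{proof}

\end{document}
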